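\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem} \setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Wscr}{\mathscr W}
\newcommand{\Kscr}{\mathscr K}
\newcommand{\Cscr}{\mathscr C}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Booher--Cais Bounds on $a$-Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $\mathbf Z/p\mathbf Z$-cover of curves $Y\to X$ in characteristic $p$, Booher and Cais bounded the $a$-number of $Y$ from above and below using the $a$-number of $X$ and the ramification breaks. We give a short proof of their theorem, including the sharper form of the upper bound, for every $p$ and every base curve. Both bounds rest on one calculation at a branch point. A count of leading coefficients turns it into the upper bound, and an Euler characteristic turns it into the lower bound.
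\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$; all curves over $k$ will be smooth, projective, and geometrically connected. If $\pi:Y\to X$ is a $\ZZ/p\ZZ$-cover of curves, the formulas of Riemann--Hurwitz and Deuring--Shafarevich compute the genus and $p$-rank of $Y$ from those of $X$ and the ramification of $\pi$. The $p$-rank is the stable rank of the \emph{Cartier operator} $V$ on regular differentials. The kernel of this operator gives a third invariant of a curve $C$, its \emph{$a$-number}
\[
 a_C:=\dim_k\ker\left(V:H^0(C,\Omega^1_C)\to H^0(C,\Omega^1_C)\right).
\]

Formulas for $a_Y$ were found by Voloch \cite{Vol88} for $p=2$ and ordinary $X$, and by Farnell and Pries \cite{FP13} for covers of $\PP^1$ whose ramification breaks all divide $p-1$. In general, however, two covers of the same curve with the same ramification may have different $a$-numbers. Booher and Cais \cite[Theorem 1.1]{BC20} proved the following substitute for a formula.

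\begin{thm}[Booher--Cais]\label{thm:main}
Suppose that $\pi:Y\to X$ is a finite map of curves over $k$ whose extension of function fields is Galois with group $\ZZ/p\ZZ$. Write $S\subset X(\overline k)$ for the branch locus, and $d_Q$ for the break in the lower-numbering ramification filtration above $Q\in S$. For every $1\le j\le p-1$ we have
\begin{equation}\label{eq:lower}
 a_Y\ge\sum_{Q\in S}\sum_{i=j}^{p-1}\left(\left\lfloor\frac{id_Q}{p}\right\rfloor-\left\lfloor\frac{id_Q}{p}-\left(1-\frac1p\right)\frac{jd_Q}{p}\right\rfloor\right).
\end{equation}
Furthermore,
\begin{equation}\label{eq:upper}
 a_Y\le pa_X+\sum_{Q\in S}\sum_{i=1}^{p-1}\left(\left\lfloor\frac{id_Q}{p}\right\rfloor-(p-i)\left\lfloor\frac{id_Q}{p^2}\right\rfloor\right).
\end{equation}
\end{thm}

They deduce \eqref{eq:upper} from a sharper upper bound \cite[Theorem 6.26]{BC20}, which is attained by the curves $y^p-y=t^{-d}$. Groen \cite{Gro24} extended their method to powers of $V$. After partial results in \cite{AM22} and \cite{Shi24}, Cais and Ulmer \cite{CU26} showed that the lower bound is optimal for ordinary $X$.

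The purpose of this paper is to give a short proof of Theorem~\ref{thm:main} and of the sharper upper bound, which is Theorem~\ref{thm:sharp} below. We use only the textbook properties of the Cartier operator and of Artin--Schreier extensions stated in \S\ref{sec:forms}, together with the additivity of Euler characteristics.

\subsection{Outline of the Proof}

An Artin--Schreier equation $y^p-y=f$ lets us write a differential on $Y$ as a polynomial $\omega=\sum_{i\le r}\omega_iy^i$ whose coefficients are differentials on $X$. The degree and the leading coefficient do not depend on the equation, so we are free to use a different equation at each branch point. In \S\ref{sec:local} we compute $V\omega$ for a differential of degree at most $r$ that is regular above a branch point $Q$, and read off two consequences.

First, $V\omega$ vanishes to high order above $Q$. The Cartier operator on the \emph{sheaf} of regular differentials of degree at most $r$ therefore has a large cokernel. Its source and target have the same Euler characteristic, so its kernel has many global sections. This is the lower bound. Second, if $V\omega=0$ then only certain pole orders are possible for $\omega_r$ at $Q$. Counting them gives the upper bound.

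\begin{remark}
The local ingredients come from earlier work, although we prove everything we need about them. The filtration by degree, the regularity criterion \eqref{eq:regular}, and the substitution $y=y^p-f$ all appear in \cite[\S\S3--4]{BC20}; for $X=\PP^1$ the criterion goes back to Boseck \cite{Bos58}. The two parts of Proposition~\ref{prop:local} are counterparts of the pole estimate in \cite[Lemma 6.9]{BC20} and of the leading-term arguments in \cite[Lemma 6.21]{BC20} and \cite{FP13}. For covers of $\PP^1$ with one branch point, the estimate in the first part is also derived directly, on a monomial basis, in \cite[Proposition 2.6]{CU26}.

What is new is the passage from local to global. Booher and Cais reconstruct $\ker V$ on $Y$ from $p$ copies of $\ker V$ on $X$. This requires a global equation with an auxiliary pole, splittings of $V$ with further poles, a chain of exact sequences describing the image, and a theorem of Tango \cite{Tan72}. The arguments of \S\ref{sec:bounds} never construct an element of $\ker V$, and so need none of these steps.
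\end{remark}

\section{Differential Forms on the Cover}\label{sec:forms}

Extending scalars does not change $a$-numbers, so from now on $k$ is algebraically closed. Differentials are meromorphic unless stated otherwise, and we identify a differential on $X$ with its pullback to $Y$.

\begin{fact}[{see \cite[\S10]{Ser58}}]\label{fact:cartier}
The Cartier operator on the differentials of a curve is additive, satisfies $V(h^p\eta)=hV(\eta)$ for every function $h$, and commutes with pullback along separable maps. If $t$ is a uniformizer at a point, then
\[
 V\left(\sum_n c_nt^n\frac{dt}{t}\right)=\sum_n c_{pn}^{1/p}t^n\frac{dt}{t}.
\]
\end{fact}

For a differential $\eta$ and a point $Q$ of a curve, put $v_Q(\eta):=\ord_Q(\eta)+1$. This is the least $n$ with $c_n\ne0$ in the expansion above, or $\infty$ if $\eta=0$. Thus $\eta$ is regular at $Q$ exactly when $v_Q(\eta)>0$, and Fact~\ref{fact:cartier} shows that
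\begin{gather}
 p\,v_Q(V\eta)\ge v_Q(\eta),\label{eq:Vorder}\\
 p\nmid v_Q(\eta)\quad\text{if $\eta\ne0$ and $V\eta=0$.}\label{eq:exact}
\end{gather}

Fix a generator $\gamma$ of the Galois group of $\pi$ and set $\delta:=\gamma-1$; note that $\delta$ commutes with $V$. An \emph{Artin--Schreier generator} is a function $y\in k(Y)$ with $\gamma y=y+1$.

\begin{fact}[{see \cite[Proposition 3.7.8 and Theorem 3.8.7]{Sti09}}]\label{fact:AS}
Artin--Schreier generators exist. For any such $y$, the function $f:=y^p-y$ lies in $k(X)$, and $1,y,\ldots,y^{p-1}$ is a basis of $k(Y)$ over $k(X)$. Each $Q\in S$ is totally ramified, with $p\nmid d_Q$ and different exponent $(p-1)(d_Q+1)$, and there is a choice of $y$, depending on $Q$, for which $\ord_Q(f)=-d_Q$.
\end{fact}

Given $y$, every differential on $Y$ is uniquely a sum $\sum_{i=0}^{p-1}\omega_iy^i$ in which the $\omega_i$ are differentials on $X$. Since $\delta(y^i)$ equals $iy^{i-1}$ plus terms of lower degree, for $0\le r\le p-1$ we have
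\begin{equation}\label{eq:leading}
 \delta^r\left(\sum_{i=0}^r\omega_iy^i\right)=r!\,\omega_r,
\end{equation}
and $r!\ne0$ in $k$. Hence the differentials of degree at most $r$ in $y$ are exactly those killed by $\delta^{r+1}$. In particular, we may speak of the \emph{degree} of a differential without specifying $y$.

\section{The Cartier Operator at a Branch Point}\label{sec:local}

Fix $Q\in S$, let $P$ be the point of $Y$ above it, and write $d=d_Q$. Choose $y$ with $\ord_Q(f)=-d$, so that $\ord_P(y)=-d$. For a differential $\eta$ on $X$, the value of the different gives $\ord_P(\eta)=p\ord_Q(\eta)+(p-1)(d+1)$, and therefore
\begin{equation}\label{eq:monomial}
 v_P(\eta y^i)=p\,v_Q(\eta)+(p-1-i)d.
\end{equation}
The nonzero terms of $\omega=\sum_{i=0}^{p-1}\omega_iy^i$ thus have orders at $P$ that are distinct modulo $p$. So $\omega$ is regular at $P$ if and only if each term is, that is, if and only if
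\begin{equation}\label{eq:regular}
 v_Q(\omega_i)>-\frac{(p-1-i)d}{p}\quad\text{for all $i$.}
\end{equation}

\begin{defn}
For $0\le j\le p-1$, let
\[
 N(d,j):=\left\{n\in\ZZ\ :\ 0<n\le jd/p,\ \text{ and }\ p\nmid n+md\ \text{ for all }\ 0\le m\le p-1-j\right\}.
\]
\end{defn}

\begin{prop}\label{prop:local}
Let $0\le j\le p-1$ and $r=p-1-j$, and suppose that $\omega=\sum_{i=0}^r\omega_iy^i$ is regular at $P$.
\begin{enumerate}
\item\label{it:image} We have $v_P(V\omega)>(1-1/p)jd$.
\item\label{it:kernel} If $V\omega=0$ and $\omega_r$ has a pole at $Q$, then $-v_Q(\omega_r)\in N(d,j)$.
\end{enumerate}
\end{prop}

\begin{proof}
Substituting $y=y^p-f$ and collecting powers of $y^p$ gives
\[
 \omega=\sum_{m=0}^r(-f)^m\eta_m\,y^{p(r-m)},\qquad\text{where}\qquad \eta_m:=\sum_{i=r-m}^{r}\binom{i}{r-m}\frac{\omega_i}{(-f)^{r-i}}.
\]
Consequently
\begin{equation}\label{eq:Vomega}
 V\omega=\sum_{m=0}^rV\bigl((-f)^m\eta_m\bigr)\,y^{r-m}.
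\end{equation}
By \eqref{eq:regular} we have $v_Q(\omega_i)>-d=\ord_Q(f)$ for all $i$, so the terms of $\eta_m$ with $i<r$ are regular at $Q$. In other words,
\begin{equation}\label{eq:eta}
 \eta_m=\binom rm\omega_r+(\text{a differential regular at $Q$}).
\end{equation}

For \ref{it:image}, note that $v_Q(\eta_m)>-jd/p$ by \eqref{eq:regular} and \eqref{eq:eta}. By \eqref{eq:monomial} and \eqref{eq:Vorder}, the value of $v_P$ on the $m$-th term of \eqref{eq:Vomega} is at least
\[
 v_Q\bigl((-f)^m\eta_m\bigr)+(j+m)d=v_Q(\eta_m)+jd>(1-1/p)jd.
\]

For \ref{it:kernel}, put $n:=-v_Q(\omega_r)\ge0$; then $n<jd/p$ by \eqref{eq:regular}. Let $0\le m\le r$. As $r<p$, the coefficient $\binom rm$ is nonzero in $k$, so \eqref{eq:eta} gives $v_Q((-f)^m\eta_m)=-n-md$. Since $V\omega=0$, each coefficient $V((-f)^m\eta_m)$ in \eqref{eq:Vomega} vanishes, and \eqref{eq:exact} yields $p\nmid n+md$. The case $m=0$ also shows that $n\ne0$.
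\end{proof}

\section{Bounds}\label{sec:bounds}

For $-1\le r\le p-1$, set
\[
 A_r:=\{\omega\in H^0(Y,\Omega^1_Y)\ :\ V\omega=0\ \text{ and }\ \delta^{r+1}\omega=0\}.
\]
These spaces increase with $r$, from $A_{-1}=0$ to the space $A_{p-1}$ of dimension $a_Y$.

\subsection{The Upper Bound}

\begin{thm}\label{thm:sharp}
In the setting of Theorem~\ref{thm:main},
\[
 a_Y\le pa_X+\sum_{Q\in S}\sum_{i=1}^{p-1}\#N(d_Q,i).
\]
\end{thm}

\begin{proof}
Fix $0\le r\le p-1$ and let $B_r:=\delta^rA_r\simeq A_r/A_{r-1}$. By \eqref{eq:leading}, the elements of $B_r$ are differentials on $X$. They are killed by $V$, and they are regular outside $S$ because their pullbacks are regular and $\pi$ is \'etale there.

Choose a uniformizer $t_Q$ at each $Q\in S$. Consider the linear map on $B_r$ that records, for all $Q\in S$ and $n\in N(d_Q,p-1-r)$, the coefficient of $t_Q^{-n}\,dt_Q/t_Q$ in the expansion at $Q$. If an element of $B_r$ has a pole at $Q\in S$, then its first nonzero coefficient at $Q$ is among those recorded, by \eqref{eq:leading} and Proposition~\ref{prop:local}\ref{it:kernel}. The kernel of the map therefore consists of regular differentials on $X$ killed by $V$, whence
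\[
 \dim_kA_r/A_{r-1}\le a_X+\sum_{Q\in S}\#N(d_Q,p-1-r).
\]
Now sum over $r$, noting that $N(d_Q,0)$ is empty.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
For $p\nmid d$, the set $N(d,i)$ is obtained from $\{1,\ldots,\lfloor id/p\rfloor\}$ by deleting $p-i$ distinct residue classes modulo $p$. Each class has at least $\lfloor id/p^2\rfloor$ members in this range, so
\[
 \#N(d,i)\le\lfloor id/p\rfloor-(p-i)\lfloor id/p^2\rfloor.
\]
Substituting this into Theorem~\ref{thm:sharp} gives \eqref{eq:upper}.
\end{proof}

\begin{remark}
Of the deleted integers, exactly $\lfloor id/p^2\rfloor$ are multiples of $p$, and the number of the others is by definition the quantity $\tau_p(d,i)$ of \cite{BC20}. Thus $\#N(d,i)=\lfloor id/p\rfloor-\lfloor id/p^2\rfloor-\tau_p(d,i)$, and Theorem~\ref{thm:sharp} is precisely the upper bound of \cite[Theorem 6.26]{BC20}.
\end{remark}

\subsection{The Lower Bound}

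Fix $1\le j\le p-1$, and consider the coherent $\OO_X$-module
\[
 \Wscr:=\ker\left(\delta^{p-j}:\pi_*\Omega^1_Y\to\pi_*\Omega^1_Y\right).
\]
Its stalk $\Wscr_Q$ consists of the differentials of degree at most $p-1-j$ that are regular above $Q$. The Cartier operator preserves $\Wscr$, since it preserves regularity and commutes with $\delta$.

\begin{lem}\label{lem:euler}
We have $a_Y\ge\sum_{Q\in S}\dim_k\Wscr_Q/V(\Wscr_Q)$.
\end{lem}

\begin{proof}
Let $F$ be the absolute Frobenius of $X$. The rule $V(h^p\omega)=hV(\omega)$ says that $V:F_*\Wscr\to\Wscr$ is $\OO_X$-linear, so its kernel and cokernel fit into an exact sequence of coherent sheaves
\[
 0\to\Kscr\to F_*\Wscr\xrightarrow{\ V\ }\Wscr\to\Cscr\to0.
\]
The sheaves $F_*\Wscr$ and $\Wscr$ have the same cohomology groups, with scalars twisted by an automorphism of $k$. Their Euler characteristics agree, and hence $\chi(\Kscr)=\chi(\Cscr)$.

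The map $V$ is surjective at the generic point. Indeed, let $y$ be any Artin--Schreier generator and $t$ a uniformizer at any point of $X$. For $h\in k(X)$ and $0\le i\le p-1-j$, the differential $hy^i\,dt/t$ is the image of $h^py^{pi}\,dt/t=h^p(y+f)^i\,dt/t$, which has degree at most $i$. So $\Cscr$ has finite support, and
\[
 a_Y\ge\dim_kA_{p-1-j}=\dim_kH^0(X,\Kscr)\ge\chi(\Kscr)=\chi(\Cscr)=\sum_{Q\in X(k)}\dim_k\Wscr_Q/V(\Wscr_Q).
\]
Discarding the terms with $Q\notin S$ gives the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $Q\in S$, take $P$, $d$, and $y$ as in \S\ref{sec:local}, and let $t$ be a uniformizer at $Q$. Consider the differentials
\begin{equation}\label{eq:family}
 t^{-n}y^{p-1-i}\,\frac{dt}{t}\qquad\text{for}\qquad j\le i\le p-1,\qquad \frac{id}{p}-\left(1-\frac1p\right)\frac{jd}{p}<n\le\frac{id}{p}.
\end{equation}
Their number is the inner sum in \eqref{eq:lower}. By \eqref{eq:monomial}, the values of $v_P$ on them are the integers $id-pn$. These are nonzero and pairwise distinct because $p\nmid d$, and the range of $n$ places them in the interval $[0,(1-1/p)jd)$. So the differentials \eqref{eq:family} lie in $\Wscr_Q$, and every nontrivial $k$-linear combination of them has $v_P<(1-1/p)jd$. By Proposition~\ref{prop:local}\ref{it:image}, no such combination lies in $V(\Wscr_Q)$. They are therefore linearly independent in $\Wscr_Q/V(\Wscr_Q)$, and Lemma~\ref{lem:euler} gives \eqref{eq:lower}.
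\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An Example}

Let $p=5$, let $X$ be arbitrary, and suppose that $\pi$ has one branch point, with break $d=4$. The sets $N(4,1)$ and $N(4,2)$ are empty, while $N(4,3)=\{2\}$ and $N(4,4)=\{1,2,3\}$. Here $n=1$ is excluded from $N(4,2)$ and $N(4,3)$ because $p$ divides $1+d$. For the lower bound take $j=3$, so that $v_P>48/5$ on $V(\Wscr_Q)$. The differentials \eqref{eq:family} are
\[
 t^{-3}\,\frac{dt}{t},\qquad t^{-2}y\,\frac{dt}{t},\qquad t^{-2}\,\frac{dt}{t},\qquad t^{-1}y\,\frac{dt}{t},
\]
with $v_P=1,2,6,7$ respectively. We obtain $4\le a_Y\le 5a_X+4$. For $X=\PP^1$ this says that $a_Y=4$, in agreement with \cite{FP13}.

\end{document}
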